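# HOLOMORPHIC DOMINATION IN NONSEPARABLE BANACH SPACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $X$ be a closed subspace of a Banach space with a projectional skeleton, e.g., a reflexive, weakly compactly generated, or $L_1(\mu)$ space of any density. We show that every locally upper bounded function on a convex open subset of $X$ is dominated by the norm of a holomorphic function. In such a space holomorphic domination is possible exactly in the domains of existence, and plurisubharmonic domination exactly in the pseudoconvex open sets. In an arbitrary Banach space, plurisubharmonic domination is possible either in all pseudoconvex open sets or in no nonempty open set. The second case occurs for $\ell_\infty$, and also for a space that does not contain $\ell_\infty$. We also exhibit a space of density $\aleph_1$ with plurisubharmonic domination but without holomorphic domination.

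## 1. INTRODUCTION.

Lempert [L] introduced two substitutes for exhaustion functions on an open subset $\Omega$ of a complex Banach space $X$. *Plurisubharmonic domination* is possible in $\Omega$ if each locally upper bounded $u:\Omega\to\mathbb R$ satisfies $u<\psi$ for some continuous plurisubharmonic $\psi:\Omega\to\mathbb R$. *Holomorphic domination* is possible if one can always take $\psi=\|h\|$, with $h$ a holomorphic map from $\Omega$ to a Banach space. The following is known.

**Theorem 1.1.** (a) (Lempert, [L]) *If $X$ has a countable unconditional basis, then holomorphic domination is possible in every pseudoconvex open $\Omega\subset X$.*

(b) (Patyi, [P1]) *Holomorphic domination is possible in all convex open subsets of separable Banach spaces.*

(c) (Patyi, [P2, P3]) *If $X$ is separable and has the bounded approximation property, then both kinds of domination are possible in every pseudoconvex open $\Omega\subset X$.*

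(d) (Dineen, [D]) *Every entire function on $\ell_\infty$ is bounded on the set of unit vectors. Hence holomorphic domination is impossible in $\ell_\infty$.*

The positive results above all assume separability, and [P4] voices doubt about a Stein theory without it. Our aim is to extend (b), the main theorem of [P1], to nonseparable spaces, and to find the limits of such an extension.

Put $d_\Omega(x)=\operatorname{dist}(x,X\setminus\Omega)$. Call an open set $\Omega$ a *domain of existence* if it carries a holomorphic function, with values in some Banach space, whose Taylor series at each $x\in\Omega$ has radius of uniform convergence at most $d_\Omega(x)$.

Projectional skeletons are recalled in §2. They exist in all weakly compactly generated spaces, hence in all separable spaces, all reflexive spaces, and $c_0(\Gamma)$. They also exist in all $L_1(\mu)$, in order continuous Banach lattices, in preduals of von Neumann algebras, and in $C(K)$ for Valdivia compacta $K$; see [Ku, Ka, BHK].

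**Theorem 1.2.** *Let $X$ be isomorphic to a closed subspace of a Banach space with a projectional skeleton, and let $\Omega\subset X$ be open.*

(a) *If $\Omega$ is convex, in particular if $\Omega=X$, then holomorphic domination is possible in $\Omega$.*

(b) *Holomorphic domination is possible in $\Omega$ if and only if $\Omega$ is a domain of existence.*

(c) *Plurisubharmonic domination is possible in $\Omega$ if and only if $\Omega$ is pseudoconvex.*

Together with the classical solution of the Levi problem (see [M]), this contains Theorem 1.1(a)–(c). The classes of open sets in (b) and (c) can differ, by Josefson's example [J] in $c_0(\Gamma)$.

The passage from a space to its open subsets needs no structural hypothesis.

**Theorem 1.3.** *Let $X$ be any Banach space.*

(a) *If holomorphic domination is possible in $X$, then it is possible in every convex open subset and every domain of existence in $X$.*

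(b) *If plurisubharmonic domination is possible in one nonempty open subset of $X$, then it is possible in every pseudoconvex open subset of $X$.*

One might hope that plurisubharmonic domination is possible in every Banach space, or that $\ell_\infty$ is the only obstruction, or that on a whole Banach space the two kinds of domination are equivalent. All three statements are false.

**Theorem 1.4.** (a) *If $X$ contains an isomorphic copy of $\ell_\infty$, then plurisubharmonic domination is possible in no nonempty open subset of $X$.*

(b) *The same conclusion holds for some Banach space that contains no copy of $\ell_\infty$.*

(c) *There is a Banach space $X\supset c_0(\omega_1)$ with $X/c_0(\omega_1)\cong c_0(\omega_1)$ such that plurisubharmonic domination is possible in every pseudoconvex open subset of $X$, while holomorphic domination is possible in no nonempty open subset.*

By (c), Theorem 1.2(a) needs some hypothesis already at density $\aleph_1$. We do not have a linear characterization of all the spaces with domination, but for a large class of lattices there is one.

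**Theorem 1.5.** *For a Dedekind $\sigma$-complete complex Banach lattice $X$ the following are equivalent.*

(a) *Holomorphic domination is possible in every convex open subset of $X$.*

(b) *Plurisubharmonic domination is possible in some nonempty open subset of $X$.*

(c) *$X$ contains no copy of $\ell_\infty$.*

From [L] and [P1] we keep the argument by shrinking sets. As in [P2], we treat the whole space before its open subsets. The exhaustions used in those papers are not available here. Instead we cut the unit ball into small pieces, each marked by a root of the norm of a polynomial, in such a way that near any point all but finitely many of the markers are small. The main step, in §4, rests on the classical fact that a countable compact set has transfinite diameter zero.

## 2. BACKGROUND.

This section fixes notation and collects standard facts; see [M] for complex analysis in Banach spaces. We write $B_X(x,r)$ for open balls, $B_X=B_X(0,1)$, $\mathbb N=\{0,1,\dots\}$, and $\langle x\rangle=\max\{1,\|x\|\}$. Auxiliary plurisubharmonic functions may take the value $-\infty$, even identically.

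Let $\mathcal P(\Omega)$ be the class of continuous $a:\Omega\to[0,\infty)$ with $\log a$ plurisubharmonic. Let $\mathcal H(\Omega)\subset\mathcal P(\Omega)$ consist of the functions $\|f\|^{1/k}$, where $k\ge1$ is an integer and $f$ is holomorphic with values in a Banach space. The letter $\mathcal C$ stands for either class, and *$\mathcal C$-domination* means plurisubharmonic or holomorphic domination accordingly.

By the Cauchy estimates, a locally uniformly bounded family of holomorphic maps $f_t:\Omega\to Z_t$ is a holomorphic map into the $\ell_\infty$-sum of the $Z_t$. For such a family, therefore,
$$\sup\nolimits_t\|f_t\|\ \text{ is the norm of a holomorphic function.}\tag{2.1}$$
Apply this to the products $\xi(f)\eta(g)$, where $\xi,\eta$ are functionals of norm at most one. It follows that $\|f\|\,\|g\|$ is the norm of a holomorphic function when $f,g$ are holomorphic. Thus both classes are closed under products, positive rational powers, finite maxima, and composition with holomorphic maps.

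We use the usual *gluing principle*. Let $v$ and $w$ be continuous and plurisubharmonic on $\Omega$ and on an open $G\subset\Omega$ respectively, with $\limsup_{G\ni x\to y}w(x)\le v(y)$ for $y\in\Omega\cap\partial G$. Then the function equal to $\max\{v,w\}$ on $G$ and to $v$ elsewhere is continuous and plurisubharmonic.

Pseudoconvexity of $\Omega$ can be tested on finite dimensional sections, and is equivalent to plurisubharmonicity of $-\log d_\Omega$. It is inherited by the sets $\{\psi<c\}$ with $\psi$ plurisubharmonic on $\Omega$. The logarithm of the Minkowski functional of a balanced pseudoconvex open set is plurisubharmonic.

A *$\mathcal C$-barrier* for $\Omega$ is a locally uniformly bounded sequence $\rho_k\in\mathcal C(\Omega)$, $k\ge1$, with $\sup_k\rho_k\ge1/d_\Omega$. Here $1/d_X=0$.

**Proposition 2.1.** (a) *A pseudoconvex open set has a $\mathcal P$-barrier.*

(b) *Convex open sets and domains of existence have $\mathcal H$-barriers.*

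(c) *An open set with plurisubharmonic domination is pseudoconvex. One with holomorphic domination is a domain of existence.*

*Proof.* (a) Take $\rho_k=1/d_\Omega$.

(b) Let $\Omega\ne X$ be convex. Consider the functions $x\mapsto1/\xi(x-y)$, where $y\notin\Omega$, $\xi\in X^*$, $\|\xi\|=1$, and $\xi(y)\notin\xi(\Omega)$. By the Hahn–Banach theorem every $y\notin\Omega$ occurs. Since $d_\Omega(x)\le|\xi(x-y)|\le\|x-y\|$, the supremum of their moduli is $1/d_\Omega$. So $1/d_\Omega\in\mathcal H(\Omega)$ by (2.1).

If $\Omega$ is the domain of existence of $f$, let $f_k(x)$ be the $k$-homogeneous Taylor polynomial of $f$ at $x$. It depends holomorphically on $x$. The Cauchy estimates and the Cauchy–Hadamard formula show that $\rho_k=\|f_k\|^{1/k}$ is a barrier.

(c) If $\psi>1/d_\Omega$ is continuous and plurisubharmonic, then $\psi(x)+\|x\|$ is a plurisubharmonic exhaustion of each finite dimensional section of $\Omega$.

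Now let $h$ be holomorphic with $\|h\|>1/d_\Omega$. Suppose its Taylor series at $x$ has radius greater than $d_\Omega(x)$. Then the ball of convergence contains a segment $[x,y]$ with $[x,y)\subset\Omega$ and $y\in\partial\Omega$. On $[x,y)$ the function $h$ equals the sum of the series, so it is bounded there. This contradicts $\|h\|>1/d_\Omega$. ∎

A *projectional skeleton* [Ku] in $X$ is a family of bounded projections $P_s$ with separable ranges, indexed by a directed partially ordered set $\Gamma$, with the following properties.

- $X=\bigcup_sP_sX$.
- $P_sP_t=P_tP_s=P_s$ for $s\le t$.
- Every sequence $s_0<s_1<\cdots$ has a supremum $t\in\Gamma$, and $P_tX=\overline{\bigcup_nP_{s_n}X}$.

By [Ku, §4] a space with a projectional skeleton has one with $\sup_s\|P_s\|<\infty$.

## 3. DOMINATION BY SPLITTING.

Here we reduce domination to a problem about cutting bounded sets into pieces. Fix $\mathcal C=\mathcal H$ or $\mathcal C=\mathcal P$.

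A *gauge* is a function $a\in\mathcal C(X)$ with $a(x)\le\langle x\rangle$ for all $x$. A family $(a_i)$ of gauges is *null* if for every $y\in X$ and $\eta>0$ there is a neighborhood of $y$ on which $a_i\le\eta$ for all but finitely many $i$.

A set $A\subset X$ *splits into* the sets $A_i$ if $A=\bigcup_iA_i$ and there are a null family $(a_i)$ and a constant $c>0$ with
$$a_i\ge c\ \text{ on } A_i\quad\text{for all } i.$$
Replacing every $a_i$ by $a_i^{1/m}$ for one large $m$, we can always take $c=1/2$. A finite cover is a splitting, with $a_i=1$. A splitting of $A$ restricts to any subset of $A$.

We say that $X$ has the *$\mathcal C$-splitting property* if for each $\varepsilon>0$ the ball $B_X$ splits into sets of diameter at most $\varepsilon$.

**Proposition 3.1.** (a) *If $A$ splits into sets $A_i$, and each $A_i$ splits into sets $A_{ij}$, then $A$ splits into the $A_{ij}$.*

(b) *If $T:X\to Y$ is continuous and affine, and $T(A)$ splits into sets $A_i'$, then $A$ splits into the sets $A\cap T^{-1}(A_i')$.*

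(c) *The splitting property passes to isomorphic copies of closed subspaces. In a space with this property every bounded set splits into sets of arbitrarily small diameter.*

*Proof.* (a) Take null families $(a_i)_i$ and $(b_{ij})_j$, all with $c=1/2$. The gauge $\sqrt{a_ib_{ij}}$ is at least $1/2$ on $A_{ij}$. Near a given $y$ all gauges are bounded by $M=\|y\|+2$. On a smaller neighborhood $a_i\le\eta^2/M$ except for finitely many $i$. After shrinking it again, we have for each exceptional $i$ that $b_{ij}\le\eta^2/M$ except for finitely many $j$. So the new family is null.

(b) Use the gauges $(a_i\circ T)/C$, where $\langle Tx\rangle\le C\langle x\rangle$.

(c) Apply (b) to embeddings and dilations. ∎

**Proposition 3.2.** *Each of the following statements implies the next.*

(i) *$X$ has the $\mathcal C$-splitting property.*

(ii) *For each locally upper bounded $u:X\to\mathbb R$, every bounded set splits into sets on each of which $u$ is bounded above.*

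(iii) *$\mathcal C$-domination is possible in every open $\Omega\subset X$ that has a $\mathcal C$-barrier.*

*Proof.* (i)⇒(ii). Call a bounded set *bad* if it has no splitting as in (ii). Bad sets are nonempty. By Proposition 3.1(a) and (c), a bad set has bad subsets of arbitrarily small diameter. A decreasing sequence of bad sets with diameters tending to zero shrinks to a point of $X$. Near that point $u$ is bounded above, so the late terms of the sequence are not bad. Hence there are no bad sets.

(ii)⇒(iii). Let $u:\Omega\to\mathbb R$ be locally upper bounded and let $(\rho_k)$ be a barrier. Taking maxima, we may assume that $\langle\cdot\rangle\le\rho_1\le\rho_2\le\cdots$. The sets
$$L_n=\{x\in\Omega:\ 2^n\le\max\{\langle x\rangle,1/d_\Omega(x)\}\le2^{n+1}\},\qquad n\ge0,$$
cover $\Omega$, and they are bounded and closed in $X$.

For $x\in L_n$ let $k_n(x)$ be the least $k$ with $\rho_k(x)>2^{n-1}$. As the $\rho_k$ are continuous, the function equal to $\max\{u,k_n\}$ on $L_n$ and to $0$ elsewhere is locally upper bounded on $X$. By (ii) there are a cover $L_n=\bigcup_iA_{ni}$, a null family $(a_{ni})_i$, and integers $N_{ni}\ge1$ such that
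$$a_{ni}\ge\tfrac12,\qquad u\le N_{ni},\qquad k_n\le N_{ni}\qquad\text{on }A_{ni}.$$
Put $b_{ni}=2^{3-n}a_{ni}\,\rho_{N_{ni}}\in\mathcal C(\Omega)$. Then $b_{ni}\ge2$ on $A_{ni}$.

Near any $y\in\Omega$ all the $\rho_k$, and hence all gauges, are bounded by one constant $M$. There $b_{ni}\le2^{3-n}M^2\le1$ for all large $n$ and all $i$. For each of the finitely many other $n$ the family $(a_{ni})_i$ is null. So on some neighborhood of $y$ we have $b_{ni}\le1$ for all but finitely many pairs $(n,i)$.

Choose integers $m_{ni}\ge N_{ni}$. If $\mathcal C=\mathcal H$, choose them so that $b_{ni}^{m_{ni}}$ is the norm of a holomorphic function. Then
$$\psi=\max\{1,\ \sup\nolimits_{n,i}b_{ni}^{m_{ni}}\}$$
is locally a finite maximum, hence continuous and plurisubharmonic. On $A_{ni}$ we have $\psi\ge2^{N_{ni}}>u$. If $\mathcal C=\mathcal H$, then $\psi$ is the norm of a holomorphic function by (2.1). ∎

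**Proposition 3.3.** *If holomorphic domination is possible in $X$, then statement* (ii) *of Proposition 3.2 holds for $\mathcal C=\mathcal H$.*

*Proof.* Let $h$ be entire with $u<\|h\|$, and let $h=\sum_kh_k$ be its homogeneous expansion. Choose $r>0$ and $M\ge1$ with $\|h\|\le M$ on $rB_X$. By the Cauchy estimates, $a_0=1$ and $a_k=(r/M)\|h_k\|^{1/k}$, $k\ge1$, are gauges.

Given $y\in X$ and $R>0$, compactness yields a neighborhood $V$ of $y$ and a constant $M'$ with $\|h(\lambda x)\|\le M'$ for $x\in V$ and $|\lambda|\le R$. Then $\|h_k\|\le M'R^{-k}$ on $V$. Since $R$ is arbitrary, $(a_k)$ is null.

Let $A$ be bounded. Put $x\in A$ into $A_k$ if $k\ge1$ is the largest index with $\|h_k(x)\|>2^{-k}$, and into $A_0$ if there is no such index. On $A_k$ we have $a_k\ge\min\{1,r/(2M)\}$ and $u<1+\sum_{j\le k}\sup_A\|h_j\|<\infty$. ∎

## 4. SPLITTING ALONG A CHAIN OF OPERATORS.

In this section $\mathcal C=\mathcal H$, and we prove the splitting property for the spaces of Theorem 1.2.

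**Proposition 4.1.** *Let $\mu$ be a limit ordinal and let $P_\alpha$, $\alpha\le\mu$, be bounded operators on $X$ with $P_0=0$ and $P_\mu=\mathrm{id}$. Suppose that $\alpha\mapsto P_\alpha x$ is continuous on $[0,\mu]$ for every $x\in X$. If $\overline{P_\alpha X}$ has the splitting property for every $\alpha<\mu$, then so does $X$.*

Since $[0,\mu]$ is compact, the Banach–Steinhaus theorem gives $K\ge1$ with $\|P_\alpha\|\le K$ for all $\alpha$. Put $Q_\beta=P_{\beta+1}-P_\beta$ for $\beta<\mu$. Put $D_0=1$, and for $k\ge1$ put
$$D_k(x)=\frac1{2K}\sup_{\alpha_0,\dots,\alpha_k\le\mu}\ \prod_{0\le i<j\le k}\|P_{\alpha_i}x-P_{\alpha_j}x\|^{2/(k(k+1))}.$$
Up to a constant, these are Fekete's diameters of the orbit of $x$. They are gauges by (2.1).

**Proposition 4.2.** *The families $(D_k)_{k\ge0}$ and $(\|Q_\beta(\cdot)\|/(2K))_{\beta<\mu}$ are null.*

*Proof.* Fix $y\in X$. Along a strictly increasing sequence $\beta_n$, the vectors $P_{\beta_n}y$ and $P_{\beta_n+1}y$ have the same limit. So for each $\eta>0$ only finitely many $\beta$ satisfy $\|Q_\beta y\|\ge\eta$. As $\|Q_\beta\|\le2K$, the second family is null.

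Suppose the first family fails the null condition at $y$. Then there are $\eta>0$, points $x_n\to y$, integers $k_n\to\infty$, and ordinals $\alpha_{n0},\dots,\alpha_{nk_n}$ such that the geometric mean of the numbers
$$\|P_{\alpha_{ni}}x_n-P_{\alpha_{nj}}x_n\|,\qquad0\le i<j\le k_n,\tag{4.1}$$
exceeds $\eta$. All these numbers are bounded by one constant $M\ge1$.

The orbit $C=\{P_\alpha y:\alpha\le\mu\}$ is a metrizable continuous image of a scattered compact space. It is therefore compact and countable. Let $\nu_n$ be the average of the point masses at $P_{\alpha_{ni}}y$, $0\le i\le k_n$. After passing to a subsequence, $\nu_n$ converges weakly to a probability measure on $C$. As $C$ is countable, the limit has an atom $z$, of mass $2m>0$, say.

Let $0<r<1/3$. Since $\liminf\nu_n(B_X(z,r))\ge2m$, for large $n$ at least a proportion $m^2$ of the pairs $i<j$ have both $P_{\alpha_{ni}}y$ and $P_{\alpha_{nj}}y$ in $B_X(z,r)$. For those pairs, and $n$ large, (4.1) is at most $2r+2K\|x_n-y\|\le3r$. Hence $\eta\le M(3r)^{m^2}$. This is false for small $r$. ∎

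*Proof of Proposition 4.1.* Fix $0<\varepsilon<1$ and let $A=B_X\setminus\varepsilon B_X$. It suffices to split $A$ into sets of diameter at most $3\varepsilon$.

Let $x\in A$. The function $g(\alpha)=\|x-P_\alpha x\|$ is continuous, with $g(0)\ge\varepsilon$ and $g(\mu)=0$. So there is a largest $\gamma$ with $g(\gamma)\ge\varepsilon$. We have $\gamma<\mu$ and $Q_\gamma x\ne0$. By Proposition 4.2 the positive number
$$\sigma=\sup_{\gamma\le\beta<\mu}\|Q_\beta x\|$$
is attained at some $\beta(x)\ge\gamma$. Put $k(x)=\lfloor\varepsilon/(2\sigma)\rfloor$. With $k=k(x)$ and $\beta=\beta(x)$ we have
$$\|x-P_{\beta+1}x\|<\varepsilon,\qquad\|Q_\beta x\|>\frac{\varepsilon}{2(k+1)}.\tag{4.2}$$

The second bound deteriorates as $k$ grows. This is compensated by the following bound, which is uniform in $k$:
$$D_{k(x)}(x)\ge\frac{\varepsilon}{4e^2K}.\tag{4.3}$$
It is trivial for $k=0$. Let $k\ge1$, so that $\sigma\le\varepsilon/(2k)$. For $0\le i\le k$ let $\alpha_i$ be the least $\alpha\ge\gamma$ with $g(\alpha)\le\varepsilon i/k$. Then
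$$\varepsilon i/k-\sigma\le g(\alpha_i)\le\varepsilon i/k.$$
Indeed, if $\alpha_i=\gamma$, the lower bound follows from $g(\gamma)\ge\varepsilon$. If $\alpha_i>\gamma$ is a limit ordinal, it follows from continuity. If $\alpha_i=\alpha+1>\gamma$, it follows from $g(\alpha)>\varepsilon i/k$ and $\|Q_\alpha x\|\le\sigma$. Consequently, for $i<j$,
$$\|P_{\alpha_i}x-P_{\alpha_j}x\|\ge g(\alpha_j)-g(\alpha_i)\ge\frac\varepsilon2\cdot\frac{j-i}k.$$
Write $N=k(k+1)/2$. Using $j!\ge(j/e)^j$ and $t\log t\ge-1/e$, we find
$$\sum_{i<j}\log\frac{j-i}{k}=\sum_{j=1}^k\log\frac{j!}{k^j}\ge\sum_{j=1}^kj\log\frac jk-N\ge-\frac{k^2}e-N\ge-2N.$$
This proves (4.3).

We now split three times. By (4.3) and Proposition 4.2, $A$ splits into the sets $A_k=\{x\in A:k(x)=k\}$. For fixed $k$, by (4.2) and Proposition 4.2, $A_k$ splits into the sets $A_{k\beta}=\{x\in A_k:\beta(x)=\beta\}$. Finally, the bounded set $P_{\beta+1}(A_{k\beta})$ splits in $\overline{P_{\beta+1}X}$ into sets of diameter at most $\varepsilon$. By Proposition 3.1(b) and (4.2), $A_{k\beta}$ then splits into sets of diameter at most $3\varepsilon$. Proposition 3.1(a) combines the three steps. ∎

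**Proposition 4.3.** *A Banach space with a projectional skeleton has the $\mathcal H$-splitting property.*

*Proof.* Finite dimensional spaces have the property, since finite covers are splittings. Proposition 4.1 with $\mu=\omega$ gives it for spaces with a Schauder basis. Every separable space embeds in $C[0,1]$, so it has the property as well.

Let $(P_s)_{s\in\Gamma}$ be a uniformly bounded skeleton in $X$. We use the construction of chains of projections from [Ku]. If $s_0<s_1<\cdots$ has supremum $t$, then $P_{s_n}x=P_{s_n}P_tx\to P_tx$. It follows that for every nonempty directed $T\subset\Gamma$ the net $(P_sx)_{s\in T}$ is Cauchy. Its limit $P_Tx$ defines a projection onto $X_T=\overline{\bigcup_{s\in T}P_sX}$. Put $P_\emptyset=0$ and $X_\emptyset=0$. These projections are uniformly bounded, and $P_TP_{T'}=P_T$ for $T\subset T'$.

We show by induction on the cardinal $\mu=|T|$ that $X_T$ has the splitting property. If $T$ is countable, then $X_T$ is separable. Otherwise enumerate $T$ in order type $\mu$, and fix an operation that assigns to any two elements of $T$ an upper bound in $T$. For $\alpha\le\mu$ let $T_\alpha$ be the closure of the first $\alpha$ elements under this operation. The sets $T_\alpha$ are directed and increasing, $|T_\alpha|<\mu$ for $\alpha<\mu$, and $T_\lambda=\bigcup_{\alpha<\lambda}T_\alpha$ for limit $\lambda$.

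For such $\lambda$ we have $P_{T_\alpha}z\to z$ as $\alpha\uparrow\lambda$, first for $z\in\bigcup_{s\in T_\lambda}P_sX$ and then, by the uniform bound, for $z\in X_{T_\lambda}$. Taking $z=P_{T_\lambda}x$ shows that $\alpha\mapsto P_{T_\alpha}x$ is continuous. So Proposition 4.1 applies to the restrictions of the $P_{T_\alpha}$ to $X_T$, and the induction goes through. Since $X_\Gamma=X$, we are done. ∎

## 5. DOMINATION ON A BALL.

In this section $\mathcal C=\mathcal P$. We show that plurisubharmonic domination on one ball controls the whole space.

**Proposition 5.1.** *If plurisubharmonic domination is possible in a nonempty open $\Omega_0\subset X$, then statement* (ii) *of Proposition 3.2 holds for $\mathcal C=\mathcal P$.*

*Proof.* We may assume that $\dim X=\infty$ and $B_X\subset\Omega_0$. Let $0<\theta<1$. A *$\theta$-sequence for $u$ on a ball $B$* is a sequence of continuous plurisubharmonic functions $w_j\le0$ on $B$, $j\ge1$, such that

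1. each point of $B$ has a neighborhood on which $w_j<-1$ for all large $j$;
2. $u$ is bounded above on each set $\{w_j<-\theta\}$.

Such a sequence restricts to smaller balls, and it is also a $\theta'$-sequence for $\theta<\theta'<1$. Call $\theta$ *good* if every locally upper bounded $u:X\to\mathbb R$ has a $\theta$-sequence on $B$. By translation and dilation this does not depend on $B$.

*Step 1: some $\theta$ is good.* Suppose not. Choose balls $B_k\subset\frac12B_X$, $k\ge2$, whose mutual distances are bounded away from zero. For each $k$ choose a locally upper bounded $u_k:X\to\mathbb R$ with no $(1-1/k)$-sequence on $B_k$. Let $u=u_k$ on $B_k$ and $u=0$ elsewhere. Then $u$ is locally upper bounded, so there is a continuous plurisubharmonic $\psi>u$ on $B_X$.

The sets
$$U_j=\{x\in B_X:\ \max_{|\lambda|\le1}\psi(\lambda x)<\psi(0)+j\},\qquad j\ge1,$$
are open, balanced and pseudoconvex, and they increase to $B_X$. Let $p_j$ be the Minkowski functional of $U_j$, so that $\log p_j$ is plurisubharmonic.

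Each $p_j$ is continuous. It is upper semicontinuous and homogeneous, so it suffices to check that $\{p_j\le1\}$ is closed. A limit point $x$ of this set has $\|x\|\le1$ and $\psi(\lambda x)\le\psi(0)+j$ for $|\lambda|<1$. The last inequality is strict by the maximum principle, whence $p_j(x)\le1$.

Choose $0<r<1$ with $rB_X\subset U_1$. On $\frac12B_X$ we have $p_j\le1/r$, and near each point of that ball $p_j<1/2$ for all large $j$. Moreover $u<\psi(0)+j$ on $\{p_j<1\}$. Thus
$$w_j=\frac{\log(rp_j)}{\log(2/r)}$$
is a $\theta$-sequence for $u$ on $\frac12B_X$, with $\theta=\log(1/r)/\log(2/r)<1$. Restricting it to a ball $B_k$ with $1-1/k>\theta$ gives a contradiction.

*Step 2: if $\theta$ is good, then so is $\theta^2$.* Given $u$, take a $\theta$-sequence $(w_j)$ for $u$ on $2B_X$. For $\|x\|\le1$ let $u'(x)$ be the least $m$ with $w_l(x)<-1$ for all $l\ge m$, and put $u'=0$ elsewhere. Then $u'$ is locally upper bounded on $X$. Take a $\theta$-sequence $(w_j')$ for $u'$ on $B_X$. Choose integers $m(j)\ge j$ with $u'\le m(j)$ on $\{w'_j<-\theta\}$. Then $w_{m(j)}<-1$ on that set.

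Put $G_j=\{x\in B_X:w_{m(j)}(x)>-1\}$. On $B_X\cap\partial G_j$ we have $w_{m(j)}=-1$, and therefore $w_j'\ge-\theta=\theta w_{m(j)}$. By the gluing principle,
$$w_j''=\begin{cases}\max\{w_j',\theta w_{m(j)}\}&\text{on }G_j,\\ w_j'&\text{on }B_X\setminus G_j\end{cases}$$
is continuous, plurisubharmonic and nonpositive. Every point has a neighborhood that misses $G_j$ for all large $j$, so condition 1 holds for $(w_j'')$. Also $\{w_j''<-\theta^2\}\subset\{w_{m(j)}<-\theta\}$, as one checks separately on and off $G_j$. So $(w_j'')$ is a $\theta^2$-sequence for $u$ on $B_X$.

*Step 3.* By Steps 1 and 2 every $\theta\in(0,1)$ is good. Let $u:X\to\mathbb R$ be locally upper bounded. For $k\ge1$ put $R_k=\exp(2\cdot4^k)$, and take a $4^{-k}$-sequence $(w_{kj})_j$ for $u$ on $R_kB_X$. Define
$$v_{kj}(x)=\begin{cases}\max\{4^kw_{kj}(x),\ \log(\|x\|/R_k)\}&\text{if }\|x\|<R_k,\\ \log(\|x\|/R_k)&\text{if }\|x\|\ge R_k.\end{cases}$$
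This is continuous and plurisubharmonic on $X$, and $v_{kj}\le\log\langle\cdot\rangle$. The function $u$ is bounded above on $\{v_{kj}<-1\}$. If $\|y\|<\exp(4^k)$, then $y$ has a neighborhood on which $v_{kj}<-4^k$ for all large $j$.

Consider the gauges $a_0=1$ and $a_j=\exp\sum_{k=1}^j2^{-k}v_{kj}$. For any $y$ and any large $k$ there is a neighborhood of $y$ on which $a_j\le\langle\cdot\rangle\exp(-2^k)$ for all large $j$. So $(a_j)$ is null. Since $\{a_j<1/e\}\subset\bigcup_{k\le j}\{v_{kj}<-1\}$, the function $u$ is bounded above on $\{a_j<1/e\}$. Hence $X$ splits into the sets $\{a_j\ge1/e>a_{j+1}\}$, $j\ge0$, and $u$ is bounded above on each of them. ∎

## 6. THREE EXAMPLES.

This section treats the spaces of Theorem 1.4. All gauges here are taken in $\mathcal P$. We begin with two tools.

**Proposition 6.1.** *Let $a$ be a gauge, $T\subset\overline{B_X}$, and $r>0$. Suppose that for each $x\in T$ there is a point $y$ such that $a\le1/4$ on $B_X(y,r)$ and $x+\zeta(y-x)\in T$ for $|\zeta|=1$. Then $a\le1/4$ on $T$.*

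*Proof.* Let $s=\sup_Ta\le1$. Since $\|y-x\|\le2$, the map $\zeta\mapsto x+\zeta(y-x)$ sends an arc of the unit circle into $B_X(y,r)$, and the normalized length $\tau\in(0,1)$ of this arc can be taken to depend only on $r$. The sub-mean value inequality for $\log a$ gives $a(x)\le4^{-\tau}s^{1-\tau}$. Taking the supremum over $x\in T$ yields $s\le1/4$. ∎

**Proposition 6.2.** *Let $X$ be a closed subspace of $\ell_\infty(\Sigma)$ that contains the unit vectors $e_s$, and let $\nu:\Sigma\to\mathbb N$. If plurisubharmonic domination is possible in $X$, then there are gauges $a_s$, $s\in\Sigma$, such that*
$$\max_{|\lambda|=1}a_s(z+\lambda e_s)\ge\tfrac12\qquad\text{for all }z\in X,\tag{6.1}$$
*and such that $X$ is the union of the sets*
$$E_m=\{y\in X:\ a_s\le\tfrac14\text{ on }B_X(y,1/m)\text{ whenever }\nu(s)\ge m\},\qquad m\ge1.$$

*Proof.* Let $u(e_s)=\nu(s)$ and $u=0$ elsewhere. Proposition 5.1 gives a null family $(b_i)$ and indices $i(s)$ such that $b_{i(s)}(e_s)\ge1/2$, and such that $\nu$ is bounded on each set $\{s:i(s)=i\}$. Put $a_s(x)=\max_{|\lambda|=1}b_{i(s)}(\lambda x)$.

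For $|\zeta|=1$ we have $a_s(e_s+\zeta z)=a_s(z+\bar\zeta e_s)$, so (6.1) follows from the maximum principle. Given $y$, all but finitely many $b_i$ are at most $1/4$ on one neighborhood of the compact circle $\{\lambda y:|\lambda|=1\}$. Hence $y\in E_m$ for large $m$. ∎

The next proof combines these tools with a category argument over subcubes, of a kind familiar from the renorming theory of $\ell_\infty$ (cf. [DGZ]).

**Proposition 6.3.** *Plurisubharmonic domination is impossible in $\ell_\infty$.*

*Proof.* Suppose it is possible, and apply Proposition 6.2 with $\Sigma=\mathbb N$ and $\nu(n)=n$. A *cube* is a set
$$Q(z,S)=\{x:\ \|x\|\le1,\ x=z\text{ off }S\},$$
where $S\subset\mathbb N$ is infinite, $\|z\|\le1$, and $z=0$ on $S$.

There are $m$ and a cube $Q(z,S)$ all of whose subcubes meet $E_m$. Otherwise we could choose cubes $Q_1\supset Q_2\supset\cdots$ with $Q_m\cap E_m=\emptyset$. Cubes are compact in the product topology, so these would have a common point, and it would lie in no $E_m$.

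Let $T$ be the set of $x\in Q(z,S)$ with infinitely many zeros in $S$. Given $x\in T$, divide those zeros into two infinite sets $S'$ and $S''$, and pick $y\in Q(x,S')\cap E_m$. For $|\zeta|=1$ the point $x+\zeta(y-x)$ lies in $Q(z,S)$ and vanishes on $S''$, so it lies in $T$. By Proposition 6.1, $a_n\le1/4$ on $T$ for all $n\ge m$. But $z+\lambda e_n\in T$ for $n\in S$ and $|\lambda|=1$. This contradicts (6.1). ∎

To avoid $\ell_\infty$ we run the same argument on a tree of height $\omega_1$, in the spirit of Haydon's examples [H]. A Bernstein type selection supplies just enough limit points.

**Proposition 6.4.** *There is a Banach space that contains no copy of $\ell_\infty$ and in which plurisubharmonic domination is impossible.*

*Proof.* *The space.* Let $\Theta$ be the set of all sequences in $\mathbb N$ of countable ordinal length, and write $s\preceq t$ if $s$ is an initial segment of $t$. Let $\Sigma\subset\Theta$ consist of the sequences of successor length, and put $[t]=\{s\in\Sigma:s\preceq t\}$.

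A *pair* $(t,x)$ consists of $t\in\Theta$ and a vector $x\in\ell_\infty(\Sigma)$ with $\|x\|\le1$ that vanishes off $[t]$. Write $(t,x)\le(t',x')$ if $t\preceq t'$ and $x=x'1_{[t]}$. A *scheme* is an increasing family of pairs $(t_\sigma,x_\sigma)$, indexed by the finite binary words, in which $t_{\sigma0}$ and $t_{\sigma1}$ are always incomparable. Each infinite binary word determines a *limit pair* of the scheme: take the union of the $t_\sigma$ and the pointwise limit of the $x_\sigma$ along it.

The first coordinates of the limit pairs of one scheme are $\mathfrak c$ distinct sequences of limit length, and there are $\mathfrak c$ schemes. By a recursion of length $\mathfrak c$ we select one limit pair from each scheme, never repeating a first coordinate. Denote the selected pairs by $(t,v_t)$.

Define closed subspaces $Y_t\subset\ell_\infty(\Sigma)$ by recursion on the length of $t$. Put $Y_\emptyset=0$. If $t$ is an immediate successor of $s$, put $Y_t=Y_s+\mathbb Ce_t$. If $t$ has limit length, call $t$ *active* when $v_t$ is defined and $v_t1_{[s]}\in Y_s$ for all $s\prec t$. Let $Y_t$ be the closed span of the $Y_s$, $s\prec t$, together with $v_t$ if $t$ is active.

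By induction, $Y_t$ is separable, its elements vanish off $[t]$, and $Y_t1_{[s]}=Y_s\subset Y_t$ for $s\preceq t$. Let $X$ be the closed span of all the $Y_t$. Call a pair $(t,x)$ *admissible* if $x\in Y_t$. If a scheme consists of admissible pairs, then its selected limit pair $(t,v_t)$ has $t$ active, so it is admissible too.

*Domination is impossible.* Suppose it is possible. Apply Proposition 6.2, with $\nu(s)$ the last entry of $s$. We claim that there are $m$ and an admissible pair $p=(t_0,z)$ such that every admissible pair above $p$ has an admissible extension $(t',y)$ with $y\in E_m$.

Otherwise, for each $m$, every admissible pair has an admissible extension above which no admissible pair has its vector in $E_m$. Start from $(\emptyset,0)$. Given $(t_\sigma,x_\sigma)$ with $\sigma$ of length $m-1$, take such extensions of $(t_\sigma{}^\frown0,x_\sigma)$ and $(t_\sigma{}^\frown1,x_\sigma)$. This builds a scheme of admissible pairs. The vector of its selected limit pair lies in $X$ but in no $E_m$, which is impossible. The claim follows.

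Let $T$ be the set of vectors of the admissible pairs $(t,x)\ge p$. For such a pair take $(t',y)\ge(t,x)$ as in the claim. Since $x$ and $y-x$ have disjoint supports, $(t',x+\zeta(y-x))$ is an admissible pair above $p$ for $|\zeta|=1$. Put $s=t_0{}^\frown m$. By Proposition 6.1, $a_s\le1/4$ on $T$. But $z+\lambda e_s\in T$ for $|\lambda|=1$, contradicting (6.1).

*There is no copy of $\ell_\infty$.* Suppose $J:\ell_\infty\to X$ is an isomorphic embedding. Elements of $X$ have countable support. So $J(c_0)$ is supported in a countable set $\Theta_0\subset\Theta$ that is closed under initial segments. Let $R$ be multiplication by the indicator of $\Theta_0\cap\Sigma$.

Let $X_0$ be the closed span of the $Y_s$, $s\in\Theta_0$; it is separable. Let $I$ be the set of active $s\notin\Theta_0$ whose proper initial segments all lie in $\Theta_0$. Let $X_1$ be the closed span of $X_0$ and the $v_s$, $s\in I$. For any $t$ we have $RY_t=Y_s$, where $s$ is the union of the initial segments of $t$ that lie in $\Theta_0$. Hence $RX\subset X_1$.

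Distinct members of $I$ are incomparable. So finitely many of the $v_s$, $s\in I$, become disjointly supported after we subtract suitable vectors $v_s1_{[r]}\in X_0$ with $r\prec s$. Therefore $(c_s)\mapsto\sum c_sv_s+X_0$ extends to a bounded operator $c_0(I)\to X_1/X_0$ with dense range, and $X_1/X_0$ is weakly compactly generated.

Weakly compactly generated spaces have equivalent locally uniformly rotund norms, the existence of such a norm is a three space property, and $\ell_\infty$ has no such norm [DGZ, Chapters II and VII]. So $X_1$ contains no copy of $\ell_\infty$. On the other hand, $RJ:\ell_\infty\to X_1$ is an isomorphism on $c_0$. By Rosenthal's theorem [R] such an operator is an isomorphism on $\ell_\infty(S)$ for some infinite $S\subset\mathbb N$. This is a contradiction. ∎

The last example is a version of the ladder system space studied by Pol [Po]. Let $\Lambda$ be the set of countable limit ordinals. For each $\delta\in\Lambda$ fix a set $L_\delta=\{\delta(0)<\delta(1)<\cdots\}$ with supremum $\delta$. Let $X_L$ be the closed span in $\ell_\infty(\omega_1)$ of the unit vectors and the indicators $1_{L_\delta}$.

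For $x\in X_L$ the limits $\lambda_\delta(x)=\lim_nx(\delta(n))$ exist. Distinct sets $L_\delta$ have finite intersection. Hence $qx=(\lambda_\delta(x))_{\delta\in\Lambda}$ induces an isometry of $X_L/c_0(\omega_1)$ onto $c_0(\Lambda)$.

**Proposition 6.5.** *Holomorphic domination is possible in no nonempty open subset of $X=X_L$.*

*Proof.* Otherwise, after a translation and a dilation, it is possible in an open set containing $3B_X$. The indicators $1_F$ of the finite sets $F\subset\omega_1$ are at mutual distance $1$. So there is a holomorphic $h=\sum_kh_k$ on $3B_X$ with $\|h(1_F)\|>|F|$ for all finite $F$.

The homogeneous expansion converges at each point $2\cdot1_{L_\delta}$. Hence there are an integer $N\ge0$ and a stationary $E\subset\Lambda$ with
$$\|h_k(1_{L_\delta})\|\le2^{-k}\qquad\text{for }k>N,\ \delta\in E.\tag{6.2}$$

Fix $n$. By the pressing down lemma, $\delta(0),\dots,\delta(n-1)$ are constant on a stationary $E'\subset E$. As $E'$ is unbounded, there is a least $m$ for which $\{\delta(m):\delta\in E'\}$ is uncountable, and $m\ge n$. Only countably many sets $\{\delta(0),\dots,\delta(m-1)\}$ occur for $\delta\in E'$. So one of them, $F$, occurs with uncountably many values of $\delta(m)$. Choose $\delta_j\in E'$ with this initial part and with $\delta_{j+1}(m)>\delta_j$. The sets $G_j=L_{\delta_j}\setminus F$ are then pairwise disjoint.

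We next use the classical weak sequential continuity of polynomials on $c_0$, which here has a short proof. For a continuous scalar polynomial $f$ on $X$ write
$$f(1_F+\zeta1_{G_j})=f(1_F)+\sum_{l=1}^{\deg f}c_{jl}\zeta^l.$$
The $c_{jl}$, $j\le J$, are distinct Fourier coefficients of $f(1_F+\sum_{j\le J}\zeta_j1_{G_j})$ on a torus. Bessel's inequality gives $\sum_{j,l}|c_{jl}|^2\le\sup_{B_X}|f|^2$. Therefore $f(1_{L_{\delta_j}})\to f(1_F)$.

Apply this to $f=\xi\circ h_k$, where $\xi$ is a functional of norm one. From (6.2) we get $\|h_k(1_F)\|\le2^{-k}$ for $k>N$. Thus
$$n\le|F|<\|h(1_F)\|\le1+\sum_{k\le N}\sup_{B_X}\|h_k\|.$$
The right side does not depend on $n$, a contradiction. ∎

**Proposition 6.6.** *The space $X=X_L$ has the $\mathcal P$-splitting property.*

*Proof.* The functions $|x(\alpha)|$, $\alpha<\omega_1$, do not form a null family. We first correct them by gluing. Put
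$$m_\alpha(x)=\sup_{\delta:\,\alpha\in L_\delta}|\lambda_\delta(x)|,\qquad b_\alpha(x)=\sup_{\delta:\,\alpha\in L_\delta}|\lambda_\delta(x)|\,|x(\alpha)-\lambda_\delta(x)|,$$
where an empty supremum is $0$. Let $G_\alpha=\{x:2m_\alpha(x)<|x(\alpha)|\}$. On $\partial G_\alpha$ we have
$$b_\alpha(x)\ge m_\alpha(x)\,(|x(\alpha)|-m_\alpha(x))=|x(\alpha)|^2/4.$$
Let $c_\alpha(x)=\max\{b_\alpha(x),|x(\alpha)|^2/4\}$ on $G_\alpha$, and $c_\alpha=b_\alpha$ elsewhere. By the gluing principle $c_\alpha\in\mathcal P(X)$. As $c_\alpha(x)\le2\|x\|^2$, the function $a_\alpha=\sqrt{c_\alpha/2}$ is a gauge.

The family $(a_\alpha)$ is null. Indeed, given $y$ and $\eta>0$, choose a finite linear combination $z$ of the generators of $X$ with $\|y-z\|<\eta$. For all but finitely many $\alpha$ we have $|z(\alpha)|=m_\alpha(z)$, and $\lambda_\delta(z)\in\{0,z(\alpha)\}$ whenever $\alpha\in L_\delta$. For such $\alpha$ and $x\in B_X(z,\eta)$,
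$$b_\alpha(x)\le2\eta\|x\|,\qquad|x(\alpha)|\le m_\alpha(x)+2\eta.$$
If also $x\in G_\alpha$, the second inequality forces $|x(\alpha)|<4\eta$. So $c_\alpha(x)\le\max\{2\eta\|x\|,4\eta^2\}$ on the neighborhood $B_X(z,\eta)$ of $y$. As $\eta$ is arbitrary, the family is null.

For finite $F\subset\omega_1$ let $a_F$ be the geometric mean of the $a_\alpha$, $\alpha\in F$, with $a_\emptyset=1$. This family is null too. Given $y$ and $0<\eta<1$, take a neighborhood on which all gauges are at most some $M\ge1$, and $a_\alpha\le\eta^2/M$ for $\alpha$ outside a nonempty finite set $F_0$. There $a_F\le\eta$ whenever $|F|\ge n=2|F_0|$. On a smaller neighborhood $a_\alpha\le(\eta/M)^n$ for $\alpha$ outside a finite set $F_1$. There $a_F\le\eta$ also when $|F|<n$ and $F\not\subset F_1$.

Now fix $0<\varepsilon<1$. By Proposition 4.3 for $c_0(\Lambda)$ and Proposition 3.1(b), $B_X$ splits into sets whose images under $q$ have diameter at most $\varepsilon$. Each of these lies in a translate of
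$$A=\{x:\ \|x\|\le2,\ \|qx\|\le\varepsilon\}.$$
For $x\in A$ the set $F(x)=\{\alpha:|x(\alpha)|>2\varepsilon\}$ is finite, since $x$ is within $\varepsilon$ of $c_0(\omega_1)$. If $\alpha\in F(x)$, then $x\in G_\alpha$ and $a_\alpha(x)\ge\varepsilon/2$. So the family $(a_F)$ splits $A$ into the sets $\{x\in A:F(x)=F\}$. Each of these lies within $2\varepsilon$ of a bounded finite dimensional set, so it is a finite union of sets of diameter at most $5\varepsilon$. Proposition 3.1 finishes the proof. ∎

## 7. THE PROOFS OF THEOREMS 1.2, 1.3, 1.4, AND 1.5.

It remains to assemble the pieces.

*Proof of Theorem 1.2.* By Propositions 4.3 and 3.1(c), $X$ has the $\mathcal H$-splitting property, and hence also the $\mathcal P$-splitting property. Propositions 3.2 and 2.1(a), (b) give part (a) and the sufficiency in parts (b) and (c). The necessity is Proposition 2.1(c). ∎

*Proof of Theorem 1.3.* Statement (ii) of Proposition 3.2 holds by Proposition 3.3 in case (a), and by Proposition 5.1 in case (b). Hence statement (iii) holds, and Proposition 2.1 supplies the barriers. ∎

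*Proof of Theorem 1.4.* Domination in a Banach space passes to its closed subspaces: extend $u$ by zero and restrict the majorant. So (a) and (b) follow from Propositions 6.3 and 6.4 together with Theorem 1.3(b). For (c) take $X=X_L$. Propositions 6.6, 3.2 and 2.1(a) give plurisubharmonic domination, and Proposition 6.5 excludes holomorphic domination. ∎

*Proof of Theorem 1.5.* Clearly (a) implies (b), and (b) implies (c) by Theorem 1.4(a). Assume (c). The real part of $X$ is then a Dedekind $\sigma$-complete Banach lattice without a copy of $\ell_\infty$, so it is order continuous [LT, Proposition 1.a.7]. Order continuous Banach lattices are Plichko spaces [Ka], and Plichko spaces have projectional skeletons [Ku]. Complexifying the skeleton and applying Theorem 1.2(a), we obtain (a). ∎

## References

[BHK] Bohata, M., Hamhalter, J., Kalenda, O. F. K., *On Markushevich bases in preduals of von Neumann algebras*, Israel J. Math., **214** (2016), 867–884.

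[D] Dineen, S., *Bounding subsets of a Banach space*, Math. Ann., **192** (1971), 61–70.

[DGZ] Deville, R., Godefroy, G., Zizler, V., *Smoothness and renormings in Banach spaces*, Longman, Harlow, 1993.

[H] Haydon, R., *Trees in renorming theory*, Proc. London Math. Soc., **78** (1999), 541–584.

[J] Josefson, B., *A counterexample in the Levi problem*, Lecture Notes in Math., **364**, Springer, 1974, 168–177.

[Ka] Kalenda, O. F. K., *Natural examples of Valdivia compact spaces*, J. Math. Anal. Appl., **340** (2008), 81–101.

[Ku] Kubiś, W., *Banach spaces with projectional skeletons*, J. Math. Anal. Appl., **350** (2009), 758–776.

[L] Lempert, L., *Plurisubharmonic domination*, J. Amer. Math. Soc., **17** (2004), 361–372.

[LT] Lindenstrauss, J., Tzafriri, L., *Classical Banach spaces II*, Springer, Berlin, 1979.

[M] Mujica, J., *Complex analysis in Banach spaces*, North-Holland, Amsterdam, 1986.

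[P1] Patyi, I., *On holomorphic domination, I*, arXiv:0910.0476.

[P2] Patyi, I., *Plurisubharmonic domination in Banach spaces*, Adv. Math., **227** (2011), 245–252.

[P3] Patyi, I., *On holomorphic domination, II*, C. R. Math. Acad. Sci. Paris, **353** (2015), 501–503.

[P4] Patyi, I., *On complex Banach manifolds similar to Stein manifolds*, arXiv:1010.3738.

[Po] Pol, R., *A function space $C(X)$ which is weakly Lindelöf but not weakly compactly generated*, Studia Math., **64** (1979), 279–285.

[R] Rosenthal, H. P., *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math., **37** (1970), 13–36.
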